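\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\ch}{\operatorname{ch}}
\def\al{\alpha}
\def\lm{\lambda}
\def\kp{\kappa}
\def\sg{\sigma}
\def\ep{\varepsilon}

\begin{document}

\title[Weights for fractional operators on Morrey spaces]
{A characterization of the weights for fractional operators on Morrey spaces}
\author{Claude}
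\date{Autonomous unpublished manuscript}

\begin{abstract}
Necessary and sufficient conditions are given for the one weight inequalities of Adams type on Morrey spaces, for the fractional maximal operator of every order $0\le\al<n$ and for the fractional integral operator. For the Hardy--Littlewood maximal operator the criterion says that the weight is an $A_p$ weight outside sets of small Hausdorff content and satisfies a growth condition. We also answer in the negative the question of whether the Muckenhoupt type condition is sufficient. Even the weak type inequality does not imply the strong one.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the weights for which fractional maximal and integral operators are bounded on Morrey spaces. Nakamura, Sawano and Tanaka \cite{NST} gave a necessary condition of Muckenhoupt type and a stronger sufficient condition, and it has since been asked whether the first one already suffices. We show that it does not, and we identify what has to be added.

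Cubes are half-open and parallel to the axes. We write $\ell(Q)$ for the side length of $Q$, $cQ$ for its concentric dilate, $\cD(Q)$ for the family of its dyadic subcubes (including $Q$), $\av fQ=|Q|^{-1}\int_Qf$ and $u(E)=\int_Eu$. The Morrey norm and the two operators are
\[
\|f\|_{L^{p,\lm}}=\sup_Q\Big(\frac1{\ell(Q)^\lm}\int_Q|f|^p\,dx\Big)^{1/p},
\]
\[
M_\al f(x)=\sup_{Q\ni x}|Q|^{\al/n}\av{|f|}Q,\qquad
I_\al f(x)=\int_{\R^n}\frac{f(y)}{|x-y|^{n-\al}}\,dy,
\]
and $M=M_0$. Throughout, $0\le\al<n$, $1<p<p_0<\infty$, $1<q<q_0<\infty$, and
\begin{equation}\label{par}
\frac1{q_0}=\frac1{p_0}-\frac\al n,\qquad
\frac\lm n=1-\frac p{p_0}=1-\frac q{q_0}.
\end{equation}
Thus $q=p$ if $\al=0$, and $q>p$ otherwise. For $\al>0$, Adams \cite{Ad} proved that $I_\al$, and hence $M_\al$, maps $L^{p,\lm}$ to $L^{q,\lm}$. We study the weighted inequality
\begin{equation}\label{main}
\|(M_\al f)w\|_{L^{q,\lm}}\le C\|fw\|_{L^{p,\lm}}.
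\end{equation}
A weight is a function $w>0$ with $w^q$ locally integrable. Both requirements are forced by \eqref{main}, unless $w=0$ a.e.

The Hausdorff content $H^\lm(E)$ is the infimum of $\sum_j\ell(Q_j)^\lm$ over all countable coverings of $E$ by cubes. Let $\cB_\lm$ be the set of Muckenhoupt $A_1$ weights $b$ with
\[
\int b\,dH^\lm=\int_0^\infty H^\lm(\{b>t\})\,dt\le1.
\]
The \emph{Muckenhoupt type condition} is
\begin{equation}\label{A}
|Q|^{\al/n}\av{|f|}Q\,\|w\one_Q\|_{L^{q,\lm}}\le C\|fw\|_{L^{p,\lm}}
\quad\text{for all $Q$ and $f$}.
\end{equation}
By duality this is condition (1.6) of \cite{NST}. Their condition (1.7) asks that for every cube $Q_0$ there be $b\in\cB_\lm$ with
\begin{equation}\label{B}
\sup_{Q\subset Q_0}\av{w^q}Q^{1/q}\av{(wb^{1/p})^{-p'}}Q^{1/p'}\le C\ell(Q_0)^{\lm/p}.
\end{equation}

\begin{thm}[{\cite[Theorem 1.4]{NST}}]\label{thmNST}
Inequality \eqref{main} implies \eqref{A}. Conversely, \eqref{main} follows from \eqref{A} and \eqref{B} if the weights $wb^{1/p}$ are uniformly in some class $A_s$.
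\end{thm}

For $\al=0$, earlier work in this direction is due to Samko \cite{Sam} and Tanaka \cite{Ta1}. Tanaka \cite{Ta2} also described two weight inequalities for $M$ by sequential testing. The weights for \emph{local} Morrey spaces, defined by cubes centered at the origin, were characterized in \cite{NST2}. Duoandikoetxea and Rosenthal \cite{DR1,DR2} proved that the analogue of \eqref{A} suffices there. For the global spaces considered here they proved that $M$ is bounded if \eqref{A} holds and $w^p$ satisfies the $A_p$ condition on balls separated from one fixed point \cite{DR1}. Lerner \cite{Le2} extended the local result to lacunary sets of centers. The characterization of the weights for the global spaces is stated as an open problem in \cite{DR2}, and the sufficiency of \eqref{A} is stated as an open question in \cite{Le2}.

Our first theorem treats $M$. For a measurable set $E\subset Q_0$ put
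\[
[w;Q_0,E]=\sup_{Q\subset Q_0}\av{w^p}Q\av{w^{-p'}\one_{Q\setminus E}}Q^{p-1}.
\]
This is the $A_p$ constant of $w^p$ on $Q_0$ when $E$ is disregarded.

\begin{thm}\label{thmM}
Let $\al=0$, let $w$ be a weight and put $\eta=8^{-n-1}$. The following statements are equivalent, all constants being independent of the cubes and of $t$.
\begin{itemize}
\item[(a)] Inequality \eqref{main} holds.
\item[(b)] We have
\begin{equation}\label{mon}
\frac{w^p(R)}{\ell(R)^\lm}\le C\frac{w^p(Q)}{\ell(Q)^\lm}\quad\text{for all cubes }R\subset Q,
\end{equation}
and there is $\ep>0$ such that for every cube $Q_0$ and every $t\ge1$ some set $E\subset Q_0$ satisfies
\begin{equation}\label{exc}
H^\lm(E)\le Ct^{-1-\ep}\ell(Q_0)^\lm,\qquad [w;Q_0,E]\le Ct.
\end{equation}
\item[(c)] Conditions \eqref{A} and \eqref{B} hold.
\item[(d)] Condition \eqref{A} holds, and every cube $Q_0$ contains a set $E$ with $H^\lm(E)\le\eta\,\ell(Q_0)^\lm$ and $[w;Q_0,E]\le C$.
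\end{itemize}
\end{thm}

So for $\al=0$ condition \eqref{B} is necessary, and the $A_s$ hypothesis in Theorem \ref{thmNST} is superfluous. The latter is true for every $\al$; see Remark \ref{rem}. Statement (b) involves neither a dual norm nor an auxiliary weight. For $w=|x|^\rho$, taking for $E$ the part of $Q_0$ in a small cube about the origin, it gives the known range $\lm-n\le p\rho<n(p-1)+\lm$.

The second theorem covers every $\al$. Put
\[
\kp(Q)=|Q|^{1-1/p_0}\av{w^q}Q^{-1/q}.
\]
We call a finite family $\cR\subset\cD(Q_0)$ of pairwise disjoint cubes \emph{packed} if $\sum_{R\in\cR,\,R\subset P}\ell(R)^\lm\le\ell(P)^\lm$ for all $P\in\cD(Q_0)$.

\begin{thm}\label{thmT}
Let $0\le\al<n$ and let $w$ be a weight. The following statements are equivalent.
\begin{itemize}
\item[(a)] Inequality \eqref{main} holds.
\item[(b)] Condition \eqref{A} holds, and for every cube $Q_0$ and every packed family $\cR\subset\cD(Q_0)$,
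\begin{equation}\label{test}
\sum_{Q\in\cD(Q_0)}\ell(Q)^\lm\Big(\sum_{R\in\cR,\,R\subset Q}\frac{\kp(R)}{\kp(Q)}\Big)^q\le C\ell(Q_0)^\lm.
\end{equation}
\end{itemize}
\end{thm}

Condition \eqref{test} is a testing condition in the spirit of Sawyer \cite{Saw}, and it involves only the numbers $w^q(Q)$. By \cite[Theorem 1.5]{NST}, the weighted inequality for $I_\al$ is equivalent to \eqref{main} together with the last condition in the next statement. Hence Theorem \ref{thmT} also settles the problem for $I_\al$.

\begin{cor}
Let $\al>0$. The inequality $\|(I_\al f)w\|_{L^{q,\lm}}\le C\|fw\|_{L^{p,\lm}}$ holds if and only if \eqref{A} and \eqref{test} hold and there is $c>1$ with $2\|w\one_Q\|_{L^{q,\lm}}\le\|w\one_{cQ}\|_{L^{q,\lm}}$ for all $Q$.
\end{cor}

Two natural conditions lie between \eqref{A} and \eqref{main}. One is the weak type inequality
\begin{equation}\label{weak}
\sup_{t>0}t\,\|w\one_{\{M_\al f>t\}}\|_{L^{q,\lm}}\le C\|fw\|_{L^{p,\lm}}.
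\end{equation}
The other is the estimate, uniform over families of pairwise disjoint cubes,
\begin{equation}\label{disj}
\Big\|w\sum_j|Q_j|^{\al/n}\av{|f|}{Q_j}\one_{Q_j}\Big\|_{L^{q,\lm}}\le C\|fw\|_{L^{p,\lm}}.
\end{equation}
The analogue of \eqref{disj} characterizes the boundedness of $M$ on variable Lebesgue spaces \cite{Di}, but not on weighted ones \cite{GOR}. See \cite{Ni} for these conditions in general function spaces.

\begin{thm}\label{thmE}
Let the parameters be any that satisfy \eqref{par}.
\begin{itemize}
\item[(I)] There is a weight satisfying \eqref{A}, \eqref{weak} and \eqref{disj} for which \eqref{main} fails.
\item[(II)] If $\al>0$, there is a weight satisfying \eqref{main} for which \eqref{B} fails.
\item[(III)] If $\al=0$, there is a weight satisfying \eqref{A} for which \eqref{weak} fails.
\end{itemize}
\end{thm}

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the parameters and on the constants in the hypotheses. We write $A\approx B$ if $A\lesssim B\lesssim A$.

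\section{Proof of Theorem \ref{thmM}}\label{sec2}

We begin with two lemmas, stated for general $\al$. Put $u=w^q$ and $\tau_Q(f)=\kp(Q)^{-1}\int_Q|f|$. By \eqref{par},
\begin{equation}\label{id}
\big(|Q|^{\al/n}\av{|f|}Q\big)^qu(Q)=\ell(Q)^\lm\tau_Q(f)^q.
\end{equation}
Let $M^{Q_0}_\al$ be the maximal operator formed with the cubes of $\cD(Q_0)$.

We use three facts about cubes. First, in the Morrey norm of a function supported in $Q$ only subcubes of $Q$ matter. Second, if a measure $\mu$ on $Q_0$ satisfies $\mu(P)\le\ell(P)^\lm$ for $P\in\cD(Q_0)$, then $\mu(P)\le4^n\ell(P)^\lm$ for all cubes $P$. Third, there are $3^n$ dyadic lattices such that every cube $Q$ lies in a cube of one of them with side at most $6\ell(Q)$; see \cite{LN}.

\begin{lem}\label{basic}
Assume \eqref{A}. Then:
\begin{itemize}
\item[(i)] $\tau_Q(f)\lesssim\|fw\|_{L^{p,\lm}}$.
\item[(ii)] $\av uQ\av{u^{-1/q}}Q^q\lesssim1$, so that $u\in A_\infty$, and $\|w\one_Q\|_{L^{q,\lm}}^q\lesssim u(Q)/\ell(Q)^\lm$.
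\item[(iii)] Inequality \eqref{main} holds provided that, for all $Q_0$ and $f$,
\[
\int_{Q_0}(M_\al^{Q_0}f)^qu\lesssim\ell(Q_0)^\lm\|fw\|_{L^{p,\lm}}^q.
\]
\end{itemize}
\end{lem}

\begin{proof}
We have $\|w\one_Q\|_{L^{q,\lm}}^q\ge u(Q)/\ell(Q)^\lm$, which gives (i). Taking $f=w^{-1}\one_Q$ in \eqref{A} gives $\av{w^{-1}}Q\|w\one_Q\|_{L^{q,\lm}}\lesssim|Q|^{1/q_0}$. This yields the first part of (ii). It also yields the second, since $\av{w^{-1}}Q\ge\av uQ^{-1/q}$ by Jensen's inequality. (Part (ii) is contained in \cite{NST}.)

For (iii) it suffices to bound the maximal operator of each of the $3^n$ lattices on the cubes $Q_0$ of that lattice. On $Q_0$ this operator is the maximum of $M_\al^{Q_0}f$ and a constant $c\le\sup_{Q\supset Q_0}|Q|^{\al/n}\av{|f|}Q$. By \eqref{A}, $c^qu(Q_0)\lesssim\ell(Q_0)^\lm\|fw\|_{L^{p,\lm}}^q$.
\end{proof}

Let $\cF\subset\cD(Q_0)$ contain $Q_0$. For $F\in\cF$, let $\ch(F)$ be the family of maximal members of $\cF$ strictly contained in $F$, and let $G_F=F\setminus\bigcup\ch(F)$. For $Q\in\cD(Q_0)$, let $\pi Q$ be the smallest member of $\cF$ containing $Q$.

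\begin{lem}\label{princ}
Let $u\in A_\infty$ and $g\ge0$.
\begin{itemize}
\item[(i)] If $s\ge1$, $g=(\sum_jg_j^s)^{1/s}$ with $g_j\ge0$, and $Q_j\in\cD(Q_0)$, repetitions being allowed, then
\[
\sum_j\av{g_j}{Q_j}^su(Q_j)\lesssim\int_{Q_0}(Mg)^su.
\]
\item[(ii)] If $\al>0$, then
\[
\sum_{Q\in\cD(Q_0)}\big(|Q|^{\al/n}\av gQ\big)^qu(Q)\lesssim\int_{Q_0}(M_\al g)^qu.
\]
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $g$ is integrable on $Q_0$. Let $\cF$ be the usual family of principal cubes: $Q_0\in\cF$, and $\ch(F)$ consists of the maximal $R\in\cD(F)$ with $\av gR>2\av gF$. The sets $G_F$ are disjoint and $|G_F|\ge|F|/2$, so $u(F)\lesssim u(G_F)$. Hence, for $\al\ge0$ and $s\ge1$,
\begin{equation}\label{sparse}
\sum_{F\in\cF}\big(|F|^{\al/n}\av gF\big)^su(F)\lesssim\int_{Q_0}(M_\al g)^su.
\end{equation}
Part (ii) follows, since $\av gQ\le2\av g{\pi Q}$ and, for $\al>0$,
\[
\sum_{Q\in\cD(F)}|Q|^{q\al/n}u(Q)\approx|F|^{q\al/n}u(F).
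\]

For (i), fix $F\in\cF$ and obtain $\tilde g_j$ from $g_j$ by averaging over each cube of $\ch(F)$. By Minkowski's inequality and the differentiation theorem, $\sum_j\tilde g_j^s\le(2^{n+1}\av gF)^s$ a.e.\ on $F$. If $\pi Q_j=F$, then $\av{g_j}{Q_j}=\av{\tilde g_j}{Q_j}$, and Jensen's inequality gives
\[
\av{g_j}{Q_j}^su(Q_j)\le\av u{Q_j}\int_{Q_j}\tilde g_j^s\le\int_F\tilde g_j^s\,M(u\one_F).
\]
Now sum over these $j$, use the $A_\infty$ estimate $\int_FM(u\one_F)\lesssim u(F)$, and apply \eqref{sparse} with $\al=0$.
\end{proof}

In the rest of this section $\al=0$, $u=w^p$ and $\sg=w^{-p'}$.

\subsection{Proof that (a) implies (b)}
Since \eqref{main} implies \eqref{A}, condition \eqref{mon} follows from Lemma \ref{basic}(ii). Write
\[
\|g\|_s=\sup_Q\Big(\ell(Q)^{-\lm}\int_Q|g|^su\Big)^{1/s},
\]
so that $M$ is bounded for $\|\cdot\|_p$, with norm $B$ say. We recall the self-improvement of this bound (cf.\ \cite{LO}). The Rubio de Francia majorant $h=\sum_{k\ge0}(2B)^{-k}M^k|f|$ satisfies $\|h\|_p\le2\|f\|_p$ and $Mh\le2Bh$. The reverse H\"older inequality for $A_1$ weights gives $r\in(1,p)$, independent of $f$, with $M(|f|^r)^{1/r}\lesssim h$. Thus
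\begin{equation}\label{open}
\|Mg\|_s\lesssim\|g\|_s,\qquad s=p/r\in(1,p).
\end{equation}

Fix $Q_0$ and $t\ge1$. Put $v=u^{1-s'}$ and $v_N=v\one_{\{v\le N\}}$, so that $v_N^su=v_N$. Let $(Q_j,N_j)_{j\ge1}$ be a sequence in which every element of $\cD(Q_0)\times\mathbb N$ occurs infinitely often. We define functions $g_j$ by induction. Put $\mu_j=\sum_{i\le j}g_i^su\,dx$, with $\mu_0=0$, and let $E_j$ be the union of the cubes $P\in\cD(Q_0)$ with $\mu_j(P)>\ell(P)^\lm$. With $h_j=v_{N_j}\one_{Q_j\setminus E_{j-1}}$, set
\[
g_j=\big(N_j^{-1}\ell(Q_0)^{\lm-n}\big)^{1/s}h_j
\quad\text{if}\quad\av u{Q_j}\av{h_j}{Q_j}^{s-1}>t,
\]
and $g_j=0$ otherwise. In either case
\begin{equation}\label{gain}
t\int g_j^su\le\av{g_j}{Q_j}^su(Q_j).
\end{equation}

Each step adds at most $\ell(Q_0)^{\lm-n}|P|\le\ell(P)^\lm$ to the measure of $P\in\cD(Q_0)$, and it adds nothing once this measure exceeds $\ell(P)^\lm$. So $g=(\sum_jg_j^s)^{1/s}$ and $\mu=g^su\,dx$ satisfy $\mu(P)\le2\ell(P)^\lm$. In particular $\|g\|_s\lesssim1$. By \eqref{gain}, Lemma \ref{princ}(i) and \eqref{open}, we get $t\mu(Q_0)\lesssim\ell(Q_0)^\lm$. The set $E=\bigcup_jE_j$ is the disjoint union of the maximal cubes with $\mu(P)>\ell(P)^\lm$. Therefore
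\[
H^\lm(E)\le\mu(Q_0)\lesssim t^{-1}\ell(Q_0)^\lm.
\]
Moreover,
\begin{equation}\label{As}
\av uQ\av{v\one_{Q\setminus E}}Q^{s-1}\le t\qquad(Q\in\cD(Q_0)).
\end{equation}
Indeed, otherwise \eqref{As} would fail for some $Q$ with some $v_N$ in place of $v$. Every occurrence of $(Q,N)$ would then add at least $N^{-1}\ell(Q_0)^{\lm-n}v_N(Q\setminus E)>0$ to $\mu(Q_0)$, which is finite.

Let $\varphi=\av uQu^{-1}\one_{Q\setminus E}$. Then $\av{\varphi^{1/(s-1)}}Q^{s-1}\le t$ by \eqref{As}, and $\av{\varphi^{1/p}}Q^p\lesssim1$ by Lemma \ref{basic}(ii). With $\ep=p-s$ and $\theta=1/(1+\ep)$ we have $p-1=\theta(s-1)+(1-\theta)p$. H\"older's inequality gives
\[
\av uQ\av{\sg\one_{Q\setminus E}}Q^{p-1}=\av{\varphi^{1/(p-1)}}Q^{p-1}\lesssim t^{1/(1+\ep)}.
\]
Replacing $t$ by $t^{1+\ep}$, we obtain \eqref{exc} with the supremum restricted to $\cD(Q_0)$.

To remove the restriction, apply this result to the cubes of the $3^n$ lattices that meet $Q_0$ and have side in $[6\ell(Q_0),12\ell(Q_0))$. There are at most $6^n$ of them, and every cube $Q\subset Q_0$ lies in a dyadic subcube of one of them with side at most $6\ell(Q)$. The union of the resulting sets, intersected with $Q_0$, satisfies \eqref{exc}.

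\subsection{Proof that (b) implies (c), and (c) implies (d)}
Assume (b). Let $E_0=Q_0$, and for $k\ge1$ let $E_k$ satisfy \eqref{exc} with $t=2^k$. Put $b_0=\sup_{k\ge0}2^{k(1+\ep/2)}\one_{E_k}$. Then
\[
\int b_0\,dH^\lm\le\sum_{k\ge0}2^{k(1+\ep/2)}H^\lm(E_k)\lesssim\ell(Q_0)^\lm.
\]
Since $|E_k|\to0$, the sets $E_k\setminus E_{k+1}$ cover almost all of $Q_0$. So for $Q\subset Q_0$,
\[
\av{\sg b_0^{1-p'}}Q\le\sum_{k\ge0}2^{-k(1+\ep/2)(p'-1)}\av{\sg\one_{Q\setminus E_{k+1}}}Q\lesssim\av uQ^{1-p'}.
\]
Fix $\lm/n<\gamma<1$. Orobitg and Verdera \cite{OV} proved that $\int(Mg)^\gamma dH^\lm\lesssim\int|g|^\gamma dH^\lm$. Coifman and Rochberg \cite{CR} proved that $(Mg)^\gamma\in A_1$ when it is finite a.e. Hence $b_1=(M(b_0^{1/\gamma}))^\gamma$ is an $A_1$ weight with $b_1\ge b_0$ a.e.\ and $\int b_1\,dH^\lm\lesssim\ell(Q_0)^\lm$. For a small $c>0$, the function $b=c\,\ell(Q_0)^{-\lm}b_1$ is in $\cB_\lm$ and satisfies \eqref{B}.

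The distribution function formula shows that $\int|fw|^pb\le\|fw\|_{L^{p,\lm}}^p$. So H\"older's inequality and \eqref{B} with $Q=Q_0$ give
\[
\av{|f|}{Q_0}^pu(Q_0)\lesssim\ell(Q_0)^\lm\|fw\|_{L^{p,\lm}}^p.
\]
Together with \eqref{mon} this is \eqref{A}, and (c) is proved.

If (c) holds, then $E=\{x\in Q_0:b(x)>\eta^{-1}\ell(Q_0)^{-\lm}\}$ has $H^\lm(E)\le\eta\,\ell(Q_0)^\lm$, and \eqref{B} gives $[w;Q_0,E]\lesssim1$. This is (d).

\subsection{Proof that (d) implies (a)}\label{ssec-d}
Only cubes $Q\in\cD(Q_0)$ in the definition of $[w;Q_0,E]$ will be used. Let $\|fw\|_{L^{p,\lm}}\le1$ and $f\ge0$. Cover $E$ by disjoint cubes $P_j\in\cD(Q_0)$ with
\[
\sum_j\ell(P_j)^\lm\le2\cdot4^n\eta\,\ell(Q_0)^\lm=2^{-n-2}\ell(Q_0)^\lm.
\]
Their union $\Omega$ has $|\Omega|\le2^{-n-2}|Q_0|$. Let $R_i$ be the maximal cubes in $\cD(Q_0)$ with $|R_i\cap\Omega|>2^{-n-1}|R_i|$. They are proper subcubes of $Q_0$, they cover $\Omega$, and $|R_i\setminus E|\ge|R_i|/2$ by maximality. Also
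\[
\ell(R_i)^\lm\le\Big(2^{n+1}\sum_{P_j\subset R_i}|P_j|\Big)^{\lm/n}\le2^{n+1}\sum_{P_j\subset R_i}\ell(P_j)^\lm,
\]
so that
\begin{equation}\label{half}
\sum_i\ell(R_i)^\lm\le\tfrac12\ell(Q_0)^\lm.
\end{equation}

Obtain $\tilde u$ and $\tilde f$ from $u$ and $f$ by averaging over each $R_i$. Let $\cC(Q_0)$ consist of the cubes of $\cD(Q_0)$ contained in no $R_i$. H\"older's inequality on $R_i\setminus E$ gives $\av u{R_i}^{1-p'}|R_i|\le2^{p'}\sg(R_i\setminus E)$. So for $Q\in\cC(Q_0)$ we have $\tilde u(Q)=u(Q)$ and $\tilde u^{1-p'}(Q)\lesssim\sg(Q\setminus E)$. On the other cubes of $\cD(Q_0)$ the weight $\tilde u$ is constant. Thus $\tilde u$ satisfies the $A_p$ condition on $\cD(Q_0)$. By the dyadic form of Muckenhoupt's theorem (see \cite{Le1}), $M_0^{Q_0}$ is bounded on $L^p(\tilde u)$.

The function $M_{\cC(Q_0)}f=\sup_{Q\in\cC(Q_0)}\av fQ\one_Q$ is constant on each $R_i$ and is at most $M_0^{Q_0}\tilde f$. By \eqref{id}, Lemma \ref{basic}(i) and \eqref{half},
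\[
\int_{Q_0}(M_{\cC(Q_0)}f)^pu\lesssim\int_{Q_0}\tilde f^p\tilde u
\le\int_{Q_0}f^pu+\sum_i\av f{R_i}^pu(R_i)\lesssim\ell(Q_0)^\lm.
\]
Repeat the construction in each $R_i$, and so on. This produces a family $\cF$ with $\cD(Q_0)=\bigcup_{F\in\cF}\cC(F)$, and $\sum_{F\in\cF}\ell(F)^\lm\le2\ell(Q_0)^\lm$ by \eqref{half}. Since $(M_0^{Q_0}f)^p\le\sum_F(M_{\cC(F)}f)^p$, Lemma \ref{basic}(iii) completes the proof. \qed

\section{Proof of Theorem \ref{thmT}}

For a finite family $\cR$ of cubes put
\[
\tau_Q(\cR)=\sum_{R\in\cR,\,R\subset Q}\frac{\kp(R)}{\kp(Q)},\qquad
m_Q(\cR)=\sum_{R\in\cR,\,R\subset Q}\frac{\ell(R)^\lm}{\ell(Q)^\lm}.
\]
We need two combinatorial lemmas.

\begin{lem}\label{split}
Let $\cR\subset\cD(Q_0)$ be a finite family of disjoint cubes with $m_P(\cR)\le\Lambda$ for all $P\in\cD(Q_0)$. Then $\cR$ is the union of $J=\lceil\Lambda/(1-2^{-\lm})\rceil$ packed families.
\end{lem}

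\begin{proof}
We color $\cR$ with $J$ colors. The load of a color in $P$ is the sum of $\ell(R)^\lm$ over the cubes $R\subset P$ of that color. We claim that the coloring can be chosen so that, in every $P$, any two loads differ by at most $\max_{R\in\cR,\,R\subset P}\ell(R)^\lm$.

Argue from small cubes to large ones, adding the dyadic children of $P$ one at a time. Before adding a child, permute the colors inside it so that its loads are ordered oppositely to the loads already accumulated. This preserves the claim inside the child. The oscillation of the sum of two oppositely ordered vectors is at most the larger of their oscillations, so the claim follows.

If $P\notin\cR$, every load in $P$ is thus at most $(\Lambda/J+2^{-\lm})\ell(P)^\lm\le\ell(P)^\lm$. If $P\in\cR$, this bound is trivial.
\end{proof}

\begin{lem}\label{dec}
Let $\mu$ be a measure on $Q_0$ with bounded density, and let $0<t<1$. There is a finite family $\cF\subset\cD(Q_0)$ containing $Q_0$ such that, for all $P\in\cD(Q_0)$ and $F\in\cF$,
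\[
\mu(G_F\cap P)\le2^nt\,\ell(P)^\lm,\qquad
\sum_{R\in\cF\setminus\{Q_0\},\,R\subset P}\ell(R)^\lm\le\frac{\mu(P)}t.
\]
\end{lem}

\begin{proof}
Since $\lm<n$, all sufficiently small cubes satisfy $\mu(P)\le t\ell(P)^\lm$. Starting from these, go up through the generations. Select $P\ne Q_0$ if the part of $P$ not covered by previously selected cubes has $\mu$-measure greater than $t\ell(P)^\lm$. Finally add $Q_0$.

The sets $G_R$ are disjoint and $\mu(G_R)>t\ell(R)^\lm$ for $R\ne Q_0$, which gives the second estimate. If $P\subsetneq F$ meets $G_F$, then $P$ was not selected, so $\mu(G_F\cap P)\le t\ell(P)^\lm$. Summing over the dyadic children of $F$ treats the case $P\supset F$.
\end{proof}

In the situation of Lemma \ref{dec}, if \eqref{A} holds and $\|fw\|_{L^{p,\lm}}\lesssim1$, then Lemma \ref{basic}(i) gives
\begin{equation}\label{two}
\tau_Q(f)\le\tau_Q(f\one_{G_F})+C\tau_Q(\ch(F)),\qquad F=\pi Q.
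\end{equation}

\subsection{Proof that (a) implies (b)}
Condition \eqref{A} is clear. Put $f_R=|R|^{-1/p_0}w^{-1}\one_R$. Then
\begin{equation}\label{fR}
\int(f_Rw)^p=\ell(R)^\lm,\qquad\int f_R\ge\kp(R),
\end{equation}
the second by Jensen's inequality. If $\cR$ is packed, $f=\sum_{R\in\cR}f_R$ satisfies $\int_P(fw)^p\le\ell(P)^\lm$ for all $P\in\cD(Q_0)$. Hence $\|fw\|_{L^{p,\lm}}\lesssim1$. Also $\tau_Q(\cR)\le\tau_Q(f)$. For $\al>0$, \eqref{test} now follows from \eqref{id}, Lemma \ref{princ}(ii) and \eqref{main}.

Let $\al=0$. For $k\ge0$, let $f_{k,Q}$ be the sum of the $f_R$ with $R\in\cR$, $R\subset Q$ and $\ell(R)=2^{-k}\ell(Q)$. Then $\tau_Q(\cR)\le\sum_k\tau_Q(f_{k,Q})$. Since $\cR$ is packed, the support of $f_{k,Q}$ has measure at most $2^{-k(n-\lm)}|Q|$. For fixed $k$ these supports are disjoint. With $r$ and $s$ from \eqref{open}, H\"older's inequality and Lemma \ref{princ}(i) give
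\begin{align*}
\sum_Q\av{f_{k,Q}}Q^pu(Q)
&\le2^{-k(n-\lm)p/r'}\sum_Q\av{f_{k,Q}^r}Q^su(Q)\\
&\lesssim2^{-k(n-\lm)p/r'}\int_{Q_0}M(f^r)^su
\lesssim2^{-k(n-\lm)p/r'}\ell(Q_0)^\lm.
\end{align*}
Summing in $k$ by Minkowski's inequality proves \eqref{test}.

\subsection{Proof that (b) implies (a) when $\al>0$}
Let $B_N$ be the best constant in
\[
\Big(\sum_{\substack{Q\in\cD(Q_0)\\ \ell(Q)\ge2^{-N}\ell(Q_0)}}\ell(Q)^\lm\tau_Q(f)^q\Big)^{1/q}\le B_N\,\ell(Q_0)^{\lm/q}\|fw\|_{L^{p,\lm}},
\]
taken over all $Q_0$ and $f$. It is finite by Lemma \ref{basic}(i). By \eqref{id} and Lemma \ref{basic}(iii), it suffices to bound $B_N$ independently of $N$. By monotone convergence we may assume that $fw$ is bounded, and we normalize $\|fw\|_{L^{p,\lm}}=1$.

Apply Lemma \ref{dec} to $\mu=|fw|^pdx$. Then
\[
\|fw\one_{G_F}\|_{L^{p,\lm}}^p\le8^nt,\qquad
\sum_{F\in\cF}\ell(F)^\lm\le\frac2t\,\ell(Q_0)^\lm,
\]
and Lemma \ref{split} applies to each $\ch(F)$ with $\Lambda=1/t$. Group the cubes $Q$ according to $F=\pi Q$ and use \eqref{two}. Estimate its first term by the definition of $B_N$ on $F$, and its second term by \eqref{test} on $F$. Minkowski's inequality gives
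\[
B_N\le\big((8^nt)^{1/p}B_N+C_t\big)(2/t)^{1/q},
\]
with $C_t$ independent of $N$. Since $q>p$, we can fix $t$ with $(8^nt)^{1/p}(2/t)^{1/q}\le1/2$. Then $B_N\lesssim1$.

\subsection{Proof that (b) implies (a) when $\al=0$}
Fix $Q_0$. We construct a set $E$ as required in \S\ref{ssec-d}.

\emph{Step 1: nested families.} We show that \eqref{test} extends to finite lists $\cR$ of cubes of $\cD(Q_0)$, possibly nested or repeated, with $m_P(\cR)\le2$ for all $P$. Each cube occurs at most twice. Summing geometric series, we see that $f=\sum_{R\in\cR}f_R$ satisfies $(fw)^p\lesssim\sum_R|R|^{-p/p_0}\one_R$, and then that $\|fw\|_{L^{p,\lm}}\lesssim1$. By \eqref{fR} and Lemma \ref{basic}(i), $\tau_P(\cR)\lesssim1$ for all $P$.

Let $\cF$ consist of $Q_0$ and the cubes of the list. Then $\tau_Q(\cR)\lesssim1$ for $Q\in\cF$, and $\tau_Q(\cR)\lesssim\tau_Q(\ch(\pi Q))$ for $Q\notin\cF$. Lemma \ref{split} and \eqref{test} give
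\[
\sum_Q\ell(Q)^\lm\tau_Q(\cR)^p\lesssim\sum_{F\in\cF}\ell(F)^\lm\le3\ell(Q_0)^\lm.
\]

\emph{Step 2: the exceptional set.} For $K\ge1$, call a packed family $\cR$ \emph{bad} if
\[
\sum_{Q\in\cD(Q_0)}\ell(Q)^\lm\tau_Q(\cR)^p>K\sum_{R\in\cR}\ell(R)^\lm.
\]
Run through a sequence in which each bad family, if there are any, occurs infinitely often. Let $L(P)$ be the sum of $\ell(R)^\lm$, with multiplicity, over the cubes $R\subset P$ of the families accepted so far. Accept the next family if none of its members lies in a cube $P$ with $L(P)>\ell(P)^\lm$. Then always $L(P)\le2\ell(P)^\lm$. By Step 1 and the inequality $\sum a_i^p\le(\sum a_i)^p$, the limiting values satisfy $KL(Q_0)\lesssim\ell(Q_0)^\lm$.

Let $E$ be the union of the cubes with $L(P)>\ell(P)^\lm$ in the limit. Fix $K$ so large, independently of $Q_0$, that
\[
H^\lm(E)\le L(Q_0)\le\eta\,\ell(Q_0)^\lm.
\]
Let $\cC$ consist of the cubes of $\cD(Q_0)$ contained in no such $P$. It contains the ancestors of its members and all cubes of $\cD(Q_0)$ that meet $Q_0\setminus E$. No bad family lies in $\cC$, since it would be accepted infinitely often. Applying this to the members of $\cR$ inside $Q$, we get
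\begin{equation}\label{res}
\tau_Q(\cR)^p\le Km_Q(\cR)\quad\text{for every packed }\cR\subset\cC.
\end{equation}

\emph{Step 3: a power gain in \eqref{res}.} For $0<s\le1$ let $\Phi(s)$ be the least constant such that $\tau_Q(\cR)\le\Phi(s)s^{1/p}$ whenever $Q\in\cD(Q_0)$, $\cR\subset\cC\cap\cD(Q)$ is packed and $m_Q(\cR)\le s$. Thus $\Phi\le K^{1/p}$. We claim that $\Phi(s)\lesssim s^\delta$ for some $\delta>0$.

Take such $Q$ and $\cR$. For $s\le t\le2^{-n}$ let $\cP_t$ be the family of maximal $P\in\cD(Q)$ with $m_P(\cR)>t$. These cubes lie in $\cC$ and cover the members of $\cR$. By maximality, $t<m_P(\cR)\le2^nt$ for $P\in\cP_t$, and $m_{P'}(\cP_t)\le m_{P'}(\cR)/t\le1$ for every $P'\in\cD(Q)$ strictly containing such a $P$. So $\cP_t$ is packed and $m_Q(\cP_t)\le s/t$. From
\begin{equation}\label{chain}
\tau_Q(\cR)=\sum_{P\in\cP_t}\tau_P(\cR)\frac{\kp(P)}{\kp(Q)}
\end{equation}
we obtain
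\begin{equation}\label{sub}
\Phi(s)\le2^{n/p}\Phi(2^nt)\Phi(s/t).
\end{equation}

Now let $s\le2^{-nN}$. The families $\cP_t$ with $t=2^{-n},\dots,2^{-nN}$ have no common members. As $\cR$ is not bad, one of them satisfies
\[
\sum_{P\in\cP_t}\ell(P)^\lm\tau_P(\cR)^p\le\frac{Ks}N\,\ell(Q)^\lm.
\]
The subfamily $\cP'$ on which $\tau_P(\cR)^p>t/\sqrt N$ therefore has $m_Q(\cP')\le Ks/(t\sqrt N)$. By \eqref{chain} and \eqref{res},
\[
\tau_Q(\cR)\le\Big(\frac t{\sqrt N}\Big)^{1/p}\tau_Q(\cP_t)+(2^nKt)^{1/p}\tau_Q(\cP')\lesssim\Big(\frac s{\sqrt N}\Big)^{1/p}.
\]
Hence $\Phi(s)\to0$ as $s\to0$, at a rate depending only on $n,p,K$. Fix $t$ with $2^{n/p}\Phi(2^nt)\le1/2$. Iterating \eqref{sub} proves the claim.

\emph{Step 4: the $A_p$ condition off $E$.} Let $Q\in\cD(Q_0)$ and $0<s\le1$. Let $\Psi(s)$ be the least constant such that $\tau_Q(f)\le\Psi(s)s^{1/p}$ whenever $f$ vanishes off $Q\setminus E$, $fw$ is bounded, and $\mu=|fw|^pdx$ satisfies
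\[
\mu(P)\le\ell(P)^\lm\quad(P\in\cD(Q)),\qquad\mu(Q)\le s\,\ell(Q)^\lm.
\]
Lemma \ref{basic}(i) gives $\Psi(s)\lesssim s^{-1/p}$.

Let $s\le t=2^{-n-1}$ and apply Lemma \ref{dec} on $Q$. The function $2^{1/p}f\one_{G_Q}$ is admissible for $\Psi(2s)$. The cubes of $\ch(Q)$ have positive $\mu$-measure, so they lie in $\cC$. By Lemma \ref{split} they form a bounded number of packed families, each with $m_Q\le s/t$. Thus \eqref{two} and Step 3 give
\[
\Psi(s)\le\Psi(2s)+Cs^\delta.
\]
It follows that $\Psi$ is bounded, uniformly in $Q$ and $Q_0$.

By homogeneity and \eqref{id}, we have $\av{|f|}Q^pu(Q)\lesssim\int_Q|f|^pu$ whenever $f$ vanishes off $Q\setminus E$ and $fw$ is bounded. Take $f=\sg\one_{\{\sg\le N\}}\one_{Q\setminus E}$, where $\sg=w^{-p'}$, and let $N\to\infty$. We get $\av uQ\av{\sg\one_{Q\setminus E}}Q^{p-1}\lesssim1$ for all $Q\in\cD(Q_0)$. Now \S\ref{ssec-d} yields \eqref{main}. \qed

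\begin{rem}\label{rem}
Conditions \eqref{A} and \eqref{B} imply \eqref{main} for $\al>0$ too. Indeed, by H\"older's inequality they imply the same conditions with $(\al,q)$ replaced by $(0,p)$. Also $\av{w^p}Q^{1/p}\approx\av{w^q}Q^{1/q}$, by Lemma \ref{basic}(ii) and Jensen's inequality. So Theorems \ref{thmM} and \ref{thmT} give \eqref{test} with the exponent $p$. The choice $Q_0=Q$ shows that $\tau_Q(\cR)\lesssim1$, so \eqref{test} also holds with the exponent $q>p$.
\end{rem}

\section{Examples: proof of Theorem \ref{thmE}}

\subsection{Weights built on a Cantor set}
Let $m\ge5$ be odd, $N=m^n$ and $\rho=N^{-1/\lm}$. Since $\lm<n$ and $n-\al-\lm=np/p_0-\al>0$, we can take $m$ so large that
\[
\rho\le\frac1{3m},\qquad4\rho^{n-\al-\lm}\le\frac12,\qquad N>4^q,
\]
and, if $\al>0$, also $N^{1-p/q}>4^p$. Implicit constants may now depend on $m$.

Divide a cube $T$ into $N$ congruent cells, and place in each cell the concentric cube of side $\rho\ell(T)$. These are the \emph{children} of $T$. The central child is denoted by $T^*$. Every child $T'$ satisfies $3T'\subset T$ and $\ell(T')^\lm=\ell(T)^\lm/N$. Let $T_0=[-\frac12,\frac12)^n$, and let $\cT$ consist of the cubes $\rho^kT_0$, $k\in\Z$, and all their descendants.

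Let $G_T$ be $T$ with its children removed. Then $|G_T|\ge|T|/2$, and the sets $G_T$ partition $\R^n$ up to a null set. Let $\nu$ be the natural measure on the remaining Cantor set, so that $\nu(T)=\ell(T)^\lm$ and $\nu(G_T)=0$.

Fix $\beta\in[1/(4N),1/4]$. Define $a:\cT\to(0,\infty)$ by $a(T_0)=1$, $a(T^*)=\beta a(T)$, and $a(T')=a(T)/(4N)$ for the other children $T'$ of $T$. Then $\sum_{S\in\cT,\,S\subset T}a(S)\le2a(T)$. Our weight is
\[
w=\frac{|T|^{1-1/p_0}}{a(T)}\quad\text{on }G_T.
\]
Put $u=w^q$ and $\phi(T)=|T|^{1-\al/n}/a(T)$. For every child $T'$ we have $\phi(T')\le4\rho^{n-\al-\lm}\phi(T)\le\phi(T)/2$. Therefore
\begin{equation}\label{uT}
u(T)\approx u(G_T)\approx\phi(T)^q\ell(T)^\lm.
\end{equation}

For a cube $Q$, let $T_Q$ be the smallest member of $\cT$ containing it. Call $Q$ \emph{flat} if it meets no grandchild of $T_Q$. On a flat cube $w$ is comparable to its value on $G_{T_Q}$, and $\nu(Q)=0$. If $Q$ meets a grandchild $S$, then $\ell(Q)>\ell(S)=\rho^2\ell(T_Q)$; otherwise $Q\subset3S$ would lie in a child of $T_Q$. In both cases $\nu(Q)\lesssim\ell(Q)^\lm$ and $u(Q)\lesssim\phi(T_Q)^q\ell(Q)^\lm$. Since $\phi(T_P)\le\phi(T_Q)$ for $P\subset Q$, it follows that
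\begin{equation}\label{wQ}
\|w\one_Q\|_{L^{q,\lm}}\lesssim\phi(T_Q).
\end{equation}

Let $\|fw\|_{L^{p,\lm}}\le1$ and $\mu=|fw|^pdx$. H\"older's inequality gives
\begin{equation}\label{gap}
\int_G|f|\le a(T)\Big(\frac{\mu(G)}{\ell(T)^\lm}\Big)^{1/p}\quad(G\subset G_T),
\qquad\text{hence}\quad\int_T|f|\le2a(T).
\end{equation}

\begin{lem}\label{key}
For such $f$ and every cube $Q$,
\[
|Q|^{\al/n}\av{|f|}Q\|w\one_Q\|_{L^{q,\lm}}\lesssim\Big(\frac{\mu(Q)+\nu(Q)}{\ell(Q)^\lm}\Big)^{1/p}\lesssim1.
\]
In particular, $w$ satisfies \eqref{A}.
\end{lem}

\begin{proof}
For flat $Q$ this is H\"older's inequality. For other $Q$, the left side is at most $Ca(T_Q)^{-1}\int_Q|f|$ by \eqref{wQ}. The parts of $Q$ in $G_T$, where $T$ is $T_Q$ or one of its children, are handled by \eqref{gap}. It remains to estimate $\int_{Q\cap S}|f|$ for each of the $N^2$ grandchildren $S$ of $T_Q$.

Let $\cA_k$ be the family of cubes reached from $S$ by $k$ steps, none of them central. Up to a null set, $S$ is the union of the sets $G_T$ and $T^*$ with $T\in\cA_k$, $k\ge0$. For $T\in\cA_k$ we have $a(T)=4^{-k}a(S)\ell(T)^\lm/\ell(S)^\lm$. Since $\#\cA_k\le N^k$, \eqref{gap} and H\"older's inequality give
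\[
\sum_{T\in\cA_k}\int_{Q\cap G_T}|f|\le4^{-k}a(S)\Big(\frac{\mu(Q)}{\ell(S)^\lm}\Big)^{1/p}.
\]
Suppose that $Q$ meets $T^*$. Since $\ell(Q)>\ell(T)$, each side of $Q$ extends by at least $\ell(T)/2$, in one of the two directions, from a common point of $Q$ and $T^*$. As $m\ge5$, the cube $Q$ contains a whole cell of $T$. Thus $\ell(T)^\lm\le N\nu(Q\cap T)$. Using $\int_{T^*}|f|\le a(T)$, we get
\[
\sum_{T\in\cA_k}\int_{Q\cap T^*}|f|\le4^{-k}a(S)\frac{N\nu(Q)}{\ell(S)^\lm}.
\]
Sum over $k$, and recall that $\ell(S)\approx\ell(Q)$, $a(S)\approx a(T_Q)$ and $\nu(Q)\lesssim\ell(Q)^\lm$.
\end{proof}

\begin{lem}\label{fail}
If $N\beta^q>1$, then \eqref{main} fails.
\end{lem}

\begin{proof}
Fix $L\in\mathbb N$. Consider the cubes obtained from some $T\in\cT$, $T\subset T_0$, by $L$ consecutive central steps, and let $\cR$ be the family of the maximal ones. Under $\nu$ the steps down from $T_0$ are independent and uniformly distributed, so $L$ consecutive central steps occur almost surely. Hence $\sum_{R\in\cR}\ell(R)^\lm=\nu(T_0)=1$.

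Let $f=\sum_{R\in\cR}|R|^{-1/p_0}w^{-1}\one_R$ and let $P$ be any cube. The cubes $R$ with $\ell(R)\le\ell(P)$ contribute at most $\nu(3P)$ to $\int_P(fw)^p$. The others together contribute at most $|P|^{1-p/p_0}=\ell(P)^\lm$. So $\|fw\|_{L^{p,\lm}}\lesssim1$, uniformly in $L$.

Let $T$ be the $L$-th ancestor of $R\in\cR$. Since $\int_{G_R}f\ge a(R)/2=\beta^La(T)/2$, we have $M_\al f\ge\beta^L/(2\phi(T))$ on $T$. By \eqref{uT},
\[
\int_{G_T}(M_\al f)^qu\gtrsim\beta^{Lq}\ell(T)^\lm=(N\beta^q)^L\ell(R)^\lm.
\]
Distinct $R$ give distinct $T$, and so disjoint sets $G_T$. Therefore $\int_{T_0}(M_\al f)^qu\gtrsim(N\beta^q)^L$, which is unbounded in $L$.
\end{proof}

\subsection{Proof of Theorem \ref{thmE} (I)}
Take $\beta=1/4$. Then \eqref{A} holds and \eqref{main} fails, by Lemmas \ref{key} and \ref{fail}. Let $\|fw\|_{L^{p,\lm}}\le1$ and fix a cube $P$. For disjoint cubes $Q_j\subset3P$, Lemma \ref{key} and $q\ge p$ give
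\begin{equation}\label{sum}
\sum_j\big(|Q_j|^{\al/n}\av{|f|}{Q_j}\big)^qu(Q_j)\lesssim\sum_j(\mu+\nu)(Q_j)\lesssim\ell(P)^\lm.
\end{equation}
In any disjoint family, at most $3^n$ cubes larger than $P$ meet $P$, and each of them is controlled on $P$ by \eqref{A}. The other cubes that meet $P$ lie in $3P$. This proves \eqref{disj}.

For \eqref{weak}, consider the cubes $Q$ that meet $P$ and satisfy $|Q|^{\al/n}\av{|f|}Q>t$. If one of them is larger than $P$, then \eqref{A} for $3Q\supset P$ gives $t^qu(P)\lesssim\ell(P)^\lm$. Otherwise Vitali's lemma selects disjoint ones, $Q_j\subset3P$, such that the $5Q_j$ cover $P\cap\{M_\al f>t\}$. Since $u\in A_\infty$ is doubling, \eqref{sum} gives $t^qu(P\cap\{M_\al f>t\})\lesssim\ell(P)^\lm$. \qed

\subsection{Proof of Theorem \ref{thmE} (II)}
Take $\beta=N^{-1/q}/4$. The weight depends only on $p_0,\lm,m,\beta$, so Lemmas \ref{key} and \ref{fail} also apply with $(\al,q)$ replaced by $(0,p)$. Since $N\beta^p>1$, for these parameters \eqref{A} holds and \eqref{main} fails. By Theorem \ref{thmM}, \eqref{B} fails with $p$ in place of $q$. By H\"older's inequality it also fails for $q$.

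To prove \eqref{main} for $M_\al$, let $\|fw\|_{L^{p,\lm}}\le1$. By Lemma \ref{basic}(iii) it suffices to show that
\[
\sum_{Q\in\cD(Q_0)}\big(|Q|^{\al/n}\av{|f|}Q\big)^qu(Q)\lesssim\ell(Q_0)^\lm.
\]
The term of a flat cube is comparable to $(|Q|^{\al/n}\av{|fw|}Q)^q|Q|$. These terms are controlled by Lemma \ref{princ}(ii) with $u=1$ and the theorem of Adams.

Each $T\in\cT$ equals $T_Q$ for a bounded number of the remaining cubes, and such a $T$ lies in $P=3\rho^{-2}Q_0$. By \eqref{uT}, the corresponding terms are at most $Cx_T^q$, where $x_T=\ell(T)^{\lm/q}a(T)^{-1}\int_T|f|$. Put $c_S=(\mu(G_S)/\ell(S)^\lm)^{1/p}\le1$, and let $\cT_k(T)$ be the $k$-th generation below $T$. We have
\[
\sum_{S\in\cT_k(T)}\Big(\frac{a(S)}{a(T)}\Big)^{q'}\le\big(\beta^{q'}+N(4N)^{-q'}\big)^k\le\big(\tfrac12N^{-1/q}\big)^{kq'}.
\]
So \eqref{gap} and H\"older's inequality give
\[
x_T\le\sum_{k\ge0}2^{-k}\Big(\sum_{S\in\cT_k(T)}\ell(S)^\lm c_S^q\Big)^{1/q}.
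\]
Since $\ell(S)^\lm c_S^q\le\mu(G_S)$, Minkowski's inequality yields $\sum_{T\subset P}x_T^q\le2^q\mu(P)\lesssim\ell(Q_0)^\lm$. \qed

\subsection{Proof of Theorem \ref{thmE} (III)}
Let $d(x)=\min_{z\in\Z^n}|x-z|_\infty$ and consider the periodic weight
\[
w=d^{\,n/p'}\log(1/d).
\]
It is bounded, and $\sg=w^{-p'}=d^{-n}\log^{-p'}(1/d)$ is locally integrable.

Let $\|fw\|_{L^{p,\lm}}\le1$. If $\ell(Q)\ge1/8$, then $\av\sg Q\lesssim1$, and \eqref{A} follows from H\"older's inequality. It also follows from H\"older's inequality if $\inf_Qd\ge\ell(Q)$, since $w$ is then comparable to a constant on $Q$. In the remaining case $Q\subset\{|x-z|_\infty<h\}$ for some $z\in\Z^n$, where $h=2\ell(Q)<1/4$. Then $\|w\one_Q\|_{L^{p,\lm}}\lesssim h^{n/p'+n/p_0}\log(1/h)$. H\"older's inequality on dyadic annuli about $z$ gives
\[
\int_Q|f|\lesssim\sum_{k\ge0}\frac{(2^{-k}h)^{\lm/p}}{\log(2^k/h)}\lesssim\frac{h^{\lm/p}}{\log(1/h)}.
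\]
Since $n/p'+n/p_0+\lm/p=n$, condition \eqref{A} holds.

For small $\delta>0$ and $L\in\mathbb N$, put
\[
f=\sg\one_{\{\delta^2<d<\delta\}}\one_{[-L,L)^n},\qquad
s=\int_{\delta^2<|x|_\infty<\delta}\sg\approx\log^{1-p'}(1/\delta).
\]
As $(fw)^p=f$ is bounded, we have $\|fw\|_{L^{p,\lm}}^p\lesssim C_\delta+sL^{n-\lm}$. On at least $L^n$ of the cubes $\{|x-z|_\infty<\delta\}$ inside $[-L,L)^n$ we have $Mf\gtrsim s\delta^{-n}$. Each of them has $w^p$-measure comparable to $\delta^{np}\log^p(1/\delta)$. So \eqref{weak} would give
\[
s^p\log^p(1/\delta)L^{n-\lm}\lesssim C_\delta+sL^{n-\lm}.
\]
Letting $L\to\infty$, we would get $\log^{p-1}(1/\delta)\lesssim1$, which is false as $\delta\to0$. \qed

\end{document}
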